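\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\IM}{\mathop{\rm Im}}
\newcommand{\RE}{\mathop{\rm Re}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cG}{{\cal G}}
\begin{document}

\title{PLANE-CHAIN COUPLING IN YBa$_2$Cu$_3$O$_7$: A LOWER BOUND ON THE
CRITICAL TEMPERATURE AT ARBITRARY DISORDER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical temperature of a singlet superconductor with
nonmagnetic disorder, treating the pairing in mean field and the disorder
without approximation. For independent site energies with a Lorentzian
distribution we prove that the Abrikosov-Gor'kov theory, vertex corrections
included, gives a lower bound on the exact $T_c$. This holds for any band
structure without spin-orbit coupling, any symmetry of the singlet order
parameter, any dimension and any strength of the disorder, localized regime
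included. It follows from a bound on the free energy valid at all
temperatures. We then solve the Abrikosov-Gor'kov equations for the
plane-chain model of YBCO due to Combescot and Leyronas, for any
hybridization $t$ and unequal scattering rates $\Gamma_1$, $\Gamma_2$ in the
planes and the chains. In the metallic regime they reduce to the two-band
model, with a pair-breaking rate proportional to
$t^2[\Gamma_1\Gamma_2/(\Gamma_1\Gamma_2+t^2)]^{1/2}/E_F$. This rate saturates
at a value $\gamma_*$ of order $t^2/E_F$. If $\gamma_*$ is less than $0.88$
times the clean critical temperature, there is no critical impurity
concentration in the metallic regime, even for couplings which force the
order parameter to change sign. For disorder of any other kind, a sum rule
shows that $t^2/E_F$ still bounds the pair breaking on average over the
position of the chain band.
\end{abstract}
\maketitle

\section{INTRODUCTION}

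Nonmagnetic impurities leave the critical temperature of an isotropic
superconductor unchanged \cite{And}. When the order parameter changes sign
they break pairs, and the theory of Abrikosov and Gor'kov (AG) \cite{AG}
predicts that superconductivity is lost once the scattering rate reaches the
scale of $T_c$. A number of compounds, YBa$_2$Cu$_3$O$_7$ among them, show
evidence for a change of sign together with a critical temperature which
resists disorder better than this. How much disorder a sign-changing state
can tolerate is therefore a question of lasting interest.

Combescot and Leyronas proposed for YBCO a model in which the order parameter
has opposite signs in the CuO$_2$ planes and in the CuO chains \cite{CL1}.
They showed \cite{CL2} that scattering within planes or within chains breaks
pairs only through the plane-chain hybridization $t$, so that the
pair-breaking rate is the scattering rate $\Gamma$ reduced by a factor of
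order $t/E_F$. Their calculation uses the self-consistent Born approximation
and requires $t$ to be large compared with $\Gamma$ and with the phonon
frequencies. It is carried to the end for equal scattering rates in planes
and chains, where it leads to the two-band model \cite{MP,GM}, and the general
case is left open. The pair-breaking rate they obtain grows linearly with the
impurity concentration. When the plane-chain repulsion dominates, $T_c$
accordingly still vanishes at a critical concentration.

Related mechanisms have since been found in many systems. Chain disorder in
YBCO was studied within a proximity model by Atkinson \cite{Atk}. The orbital
and spin texture of the bands can reduce pair breaking
\cite{MF,SHS,ARW,Pol}, and a general multiband theory of this reduction was
given by Cavanagh and Brydon \cite{CB}. Extended defects have a similar effect
\cite{TFR}. When a symmetry protects the order parameter exactly, these works
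yield extensions of Anderson's theorem. Otherwise they rest on the Born or
$T$-matrix approximation, with no control of the omitted diagrams.

Less is known beyond this approximation. A position dependent order parameter
gives a higher $T_c$ than the AG theory in numerical and perturbative studies
\cite{Franz,ZW}. Dodaro and Kivelson \cite{DK} argued that, for a short range
interaction, rare regions always raise the mean field $T_c$, but this
concerns a very small fraction of the sample. For a Lorentzian distribution of
site energies Lloyd \cite{Lloyd} obtained the exact average Green's function
of the normal state. Ziegler, Hettler and Hirschfeld \cite{ZHH} extended this
to the density of states of some special superconducting models. As they
noted, the method does not apply in general, because a site energy enters the
particle and hole propagators with opposite analytic properties. The coherent
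potential approximation (CPA) \cite{CPA} is a widely used substitute. It is
exact when the site energies are free rather than independent variables
\cite{NS}, but we know of no earlier result giving the sign of its error for
a superconductor.

In this paper we show that, for Lorentzian disorder, the error has a definite
sign. The exact condensation energy is at least the CPA one, and the exact
$T_c$ is at least the AG one. No inhomogeneity of the order parameter is
needed for this. We then obtain the AG result for the plane-chain model in the
general case, and find that the pair-breaking rate saturates. Together these
results give a lower bound on $T_c$ which does not depend on the amount of
disorder. Section II defines the model and collects what we need from the
two-band problem. The general bound is proved in section III and applied to
planes and chains in section IV. Section V discusses its scope.

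\section{THE MODEL}

We consider a lattice of $\cN$ cells, with orbitals labelled by $r$. The
one-electron Hamiltonian, measured from the chemical potential, is $H=H_0+v$,
where $H_0$ is any real symmetric matrix and $v$ is diagonal. Unless stated
otherwise the $v_r$ are independent, with probability density
\begin{equation}
\frac{1}{\pi}\,\frac{\Gamma_r}{v_r^2+\Gamma_r^2}.
\label{lor}
\end{equation}
The widths are arbitrary, and some of them may vanish. For small $\Gamma_r$
this describes dilute scatterers with a broad range of strengths. Brackets
$\langle\ \rangle$ denote the disorder average.

The pairing interaction is of the reduced BCS form
\begin{equation}
H_{int}=-\frac{1}{\cN}\sum_{ij}g_{ij}B_i^+B_j,\qquad
B_i=\sum_{rr'}(\phi_i)_{rr'}\,c_{r\downarrow}c_{r'\uparrow},
\label{hint}
\end{equation}
where the real symmetric matrices $\phi_i$ define a finite number of singlet
channels and $g$ is real and symmetric. We treat it in mean field, so the pair
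potential is the matrix $\Delta=\sum_i\Delta_i\phi_i$. At a Matsubara
frequency $\omega>0$, the Bogoliubov-de Gennes matrix multiplied by $\tau_3$
is
\begin{equation}
M(\Delta)=\begin{pmatrix}H-i\omega&\Delta\\-\Delta&H+i\omega\end{pmatrix}.
\label{M}
\end{equation}
The average free energy per cell, relative to the normal state, is
\begin{equation}
F=\sum_{ij}\Delta_i(g^{-1})_{ij}\Delta_j-\frac{2T}{\cN}\sum_\omega L,\qquad
L=\Big\langle\ln\frac{\det M(\Delta)}{\det M(0)}\Big\rangle .
\label{F}
\end{equation}
Frequency sums run over $0<\omega<\omega_D$. In section III the cut-off
$\omega_D$ may be infinite.

With $G=(H-i\omega)^{-1}$, the ratio of determinants equals
$\det(1+G^*\Delta G\Delta)$. Since $\|G\|\le1/\omega$ for every $v$, we may
expand it under the average. This gives
$L=\cN\sum_{ij}P_{ij}\Delta_i\Delta_j+O(\Delta^4)$, with
\begin{equation}
P_{ij}=\frac{1}{\cN}\RE\langle\Tr G\phi_iG^*\phi_j\rangle,\qquad
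\chi=2T\sum_\omega P .
\label{P}
\end{equation}
The linearized gap equation is $\Delta_i=\sum_j(g\chi)_{ij}\Delta_j$, and $T_c$
is the highest temperature at which the largest eigenvalue $\Lambda$ of
$g\chi$ reaches 1. For short range hopping $G$ decays exponentially with
distance, uniformly in $v$, so that $\chi$ is self-averaging. The inequalities
of section III hold for each finite $\cN$, and hence in the thermodynamic
limit.

We will compare susceptibilities as quadratic forms. For positive definite
$\chi$,
\begin{equation}
\Lambda=\max_f\ \frac{f\cdot gf}{f\cdot\chi^{-1}f}.
\label{Lam}
\end{equation}
If $\chi\ge\chi'>0$ we have $\chi^{-1}\le\chi'^{-1}$, and $\Lambda'\ge1$
implies $\Lambda\ge1$. A larger susceptibility thus gives a higher $T_c$, even
when $g$ has repulsive components.

The model of Refs.~\cite{CL1,CL2} has one plane orbital ($i=1$) and one chain
orbital ($i=2$) in each cell, with
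\begin{equation}
H_0({\bf k})=\begin{pmatrix}\varepsilon_1({\bf k})&t_{\bf k}\\
t_{\bf k}^*&\varepsilon_2({\bf k})\end{pmatrix}.
\label{H0}
\end{equation}
Here $\phi_i$ is the projector on the orbitals of type $i$, and the couplings
are $g_{11},g_{22}\ge0$ and $g_{12}=-K<0$. The widths are $\Gamma_1$ in the
planes and $\Gamma_2$ in the chains. In this case $\cN P_{ij}$ is the sum of
$\langle|G_{rr'}|^2\rangle$ over $r$ of type $i$ and $r'$ of type $j$. The
identity $\IM G=\omega GG^*$ gives $P_{i1}+P_{i2}=\pi N_i/\omega$, where
$N_i=\langle\IM G_{rr}\rangle/\pi$ is the density of states of type $i$,
broadened by $\omega$. Therefore, exactly,
\begin{equation}
P=\frac{\pi}{\omega}\hat N-P_{12}J,\qquad
\hat N=\begin{pmatrix}N_1&0\\0&N_2\end{pmatrix},\qquad
J=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\label{dec}
\end{equation}
The first term alone gives the critical temperature $T_0$ allowed by
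Anderson's theorem. All the pair breaking is contained in the positive
number $P_{12}$, and $T_c\le T_0$.

Let us finally recall the two-band model \cite{MP,GM,CL2}. It has constant
$N_i$ and
\begin{equation}
P_{12}=\frac{\pi N_{12}\gamma}{\omega(\omega+\gamma)},\qquad
N_{12}=\frac{N_1N_2}{N_1+N_2},
\label{2b}
\end{equation}
where $\gamma$ is the interband relaxation rate. We set
$x=\ln(1.13\,\omega_D/T)$ and $\Psi=\psi(1/2+\gamma/2\pi T)-\psi(1/2)$, with
$\psi$ the digamma function. In the weak coupling regime
$T,\gamma\ll\omega_D$,
\begin{equation}
\chi=x\,(\hat N-N_{12}J)+(x-\Psi)\,N_{12}J .
\label{chi2}
\end{equation}
The two matrices are positive semidefinite and their sum is $\hat N$. Hence
$\chi$ is positive definite, decreases with $\gamma$ and with $T$, and is at
least $(x-\Psi)\hat N$. The corresponding critical temperature $T_2(\gamma)$
is thus a decreasing function of $\gamma$, and
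\begin{equation}
T_2(\gamma)\ge T_1(\gamma),\qquad
\ln\frac{T_0}{T_1}=\psi\Big(\frac12+\frac{\gamma}{2\pi T_1}\Big)
-\psi\Big(\frac12\Big).
\label{T1}
\end{equation}
The temperature $T_1$ follows the AG law and vanishes at $\gamma=0.88\,T_0$.
Explicitly, with $d=N_1N_2(g_{11}g_{22}-K^2)$, the equation
$\det(1-g\chi)=0$ for $T_2$ reads
\begin{equation}
1-(N_1g_{11}+N_2g_{22})\,x+d\,x^2
+\Psi\,[N_{12}(g_{11}+g_{22}+2K)-d\,x]=0 .
\label{T2}
\end{equation}
For $d>0$ the order parameter becomes isotropic at large $\gamma$ and $T_2$
stays finite. For $d<0$, $T_2$ vanishes at a finite rate
$\gamma_c\ge0.88\,T_0$, given by Eq.~(45) of Ref.~\cite{CL2}.

\section{IMPURITY EFFECT: A LOWER BOUND ON THE CRITICAL TEMPERATURE}

We return to a general $H_0$ and a general singlet pair potential. Our method
is to remove the random energies one at a time, replacing each of them by a
fixed self-energy, and to show that no step increases the average of
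$\ln\det M$. Bounding a logarithmic average by a value at a complex point is
the idea of Herman's subharmonicity method \cite{Her}. Here the point will be
a quaternion. Quaternionic self-energies are familiar from non-Hermitian
random matrices \cite{JNPZ}, and the determinant we use is that of Study
\cite{Asl}. We derive the few properties we need.

Let us group the particle and hole components of each orbital. Every
$2\times2$ block of $M$ is then a quaternion,
\begin{equation}
q=\begin{pmatrix}a&b\\-b^*&a^*\end{pmatrix},\qquad
\det q=|q|^2=(\RE q)^2+|\vec q\,|^2 ,
\end{equation}
with real part $\RE q=\RE a$ and vector part $\vec q=(\IM a,\RE b,\IM b)$.
Matrices built from such blocks are characterized by $\tau_2M^*\tau_2=M$, so
their sums, products and inverses are of the same kind. The energy $v_r$
enters only the real part of the block $(r,r)$.

Consider any matrix of this kind, and let $M'$ be the matrix with the orbital
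$r$ removed. If $M'$ is invertible, the Schur complement formula gives the
dependence on the block $M_{rr}$ as
\begin{equation}
\det M=\det M'\ |M_{rr}-q_0|^2,
\label{schur}
\end{equation}
where the quaternion $q_0$ does not involve $M_{rr}$. By induction and
continuity, all these determinants are nonnegative. Eq.~(\ref{schur}) says
that $\det M=A|M_{rr}|^2+B\cdot M_{rr}+C$, with $A=\det M'$ and $|B|^2=4AC$.
By continuity this remains true when $M'$ is singular. In that case $A=0$ and
$B=0$, so $\det M$ does not depend on $M_{rr}$ at all.

We now average over $v_r$, keeping everything else fixed, and write
$M_{rr}-q_0=v_r+q$. The function $\ln|v_r+\RE q+i|\vec q\,||$ is harmonic in
the upper half plane of $v_r$. By the Poisson formula, its average with the
weight (\ref{lor}) is its value at $v_r=i\Gamma_r$. Hence
\begin{equation}
\langle\ln|v_r+q|^2\rangle=\ln\big[(\RE q)^2+(|\vec q\,|+\Gamma_r)^2\big]
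\ \ge\ \ln|m_r+q|^2
\label{one}
\end{equation}
for any quaternion $m_r$ with zero real part and $|m_r|=\Gamma_r$. The last
step is the triangle inequality for $\vec q$ and $\vec m_r$. It is an equality
when these vectors point in the same direction.

The direction of $\vec q$ depends on all the other random energies. However
the inequality holds for every $q$, so we may choose $m_r$ once and for all.
After the replacement of $v_r$ by $m_r$ the matrix is still made of
quaternions, and the argument can be repeated on the next orbital. The
successive averages are well defined, because $\ln\det M$ is bounded above by
a constant plus $2\sum_r\ln(1+|v_r|)$, which is integrable. When all the
orbitals have been treated we obtain
\begin{equation}
\langle\ln\det M(\Delta)\rangle\ \ge\ \ln\det[M_0(\Delta)+m],
\label{all}
\end{equation}
where $M_0$ is the matrix (\ref{M}) for $v=0$, and $m$ is block diagonal with
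blocks $m_r$.

For $\Delta=0$ and $m_r=-i\Gamma_r\tau_3$, every step is an equality. Indeed
the matrix then remains diagonal in particle-hole space, and its particle
block $h$ has a negative definite imaginary part. The upper entry of $v_r+q$
is $1/(h^{-1})_{rr}$, whose imaginary part is negative, so $\vec q$ points
along $\vec m_r$. This gives
$\langle\ln\det M(0)\rangle=\ln|\det(H_0-i\Omega)|^2$, where $\Omega$ is the
diagonal matrix with entries $\Omega_r=\omega+\Gamma_r$. It is Lloyd's
solution \cite{Lloyd}, for which
$\langle G\rangle=\cG\equiv(H_0-i\Omega)^{-1}$. Since the normal state is
known exactly, we can subtract it from Eq.~(\ref{all}):
\begin{equation}
L\ \ge\ L^{CPA}\equiv\max_m\ \ln
\frac{\det[M_0(\Delta)+m]}{|\det(H_0-i\Omega)|^2}.
\label{L}
\end{equation}

The name of the right hand side is justified as follows. At the maximum each
$\vec m_r$ points along the corresponding $\vec q$, evaluated with the other
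orbitals already replaced. Differentiating the equality in Eq.~(\ref{one})
with respect to $q$ then gives $\langle(v_r+q)^{-1}\rangle=(m_r+q)^{-1}$,
which is the CPA condition. Inserting Eq.~(\ref{L}) in Eq.~(\ref{F}) we find
$F\le F^{CPA}$, for every pair potential and at every temperature.

To obtain the critical temperature we take $\Delta$ small and choose
\begin{equation}
m_r=\begin{pmatrix}-i\alpha_r&s_r\\-s_r&i\alpha_r\end{pmatrix},\qquad
\alpha_r=(\Gamma_r^2-s_r^2)^{1/2}=\Gamma_r-\frac{s_r^2}{2\Gamma_r}+\ldots
\end{equation}
with $s_r$ real and of first order in $\Delta$ (we take $s_r=0$ if
$\Gamma_r=0$). The pair potential is thereby replaced by
$\tilde\Delta=\Delta+s$. We set $\pi\nu_r=\IM\cG_{rr}$ and
$u_r=\Gamma_r/\pi\nu_r$. The derivative of $\ln|\det(H_0-i\Omega)|^2$ with
respect to $\Omega_r$ is $2\pi\nu_r$. Both sides of Eq.~(\ref{L}) vanish for
$\Delta=0$, and comparing their second order terms gives, for any $s$,
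\begin{equation}
\cN\sum_{ij}P_{ij}\Delta_i\Delta_j\ \ge\
\Tr\cG\tilde\Delta\cG^*\tilde\Delta-\sum_r\frac{s_r^2}{u_r}.
\label{var}
\end{equation}

The right hand side has a unique maximum in $s$. To see this we use the Ward
identity $\pi\nu_r=\sum_{r'}|\cG_{rr'}|^2\Omega_{r'}$, together with
$2s_rs_{r'}\le s_r^2\Omega_{r'}/\Omega_r+s_{r'}^2\Omega_r/\Omega_{r'}$. They
give, for $s\ne0$,
\begin{equation}
\Tr\cG s\,\cG^*s=\sum_{rr'}|\cG_{rr'}|^2s_rs_{r'}
\le\sum_r\frac{\pi\nu_r}{\Omega_r}s_r^2<\sum_r\frac{s_r^2}{u_r}.
\end{equation}
The maximum is therefore the stationary point
\begin{equation}
s_r=u_r\,(\cG\tilde\Delta\cG^*)_{rr},
\label{ladder}
\end{equation}
and its value is $\Tr\cG\tilde\Delta\cG^*\Delta$.

Eq.~(\ref{ladder}) is the ladder equation of the AG theory for a damping
$\Gamma_r$, and the value at the maximum is the AG kernel $P^{AG}$. In the
Born approximation, for a concentration $n$ of impurities of strength $U$, one
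has indeed $u_r=nU^2$ and $\Gamma_r=\pi nU^2\nu_r$. In the $T$-matrix
approximation the relation $u_r=\Gamma_r/\pi\nu_r$ is the optical theorem. We
have thus proved $P\ge P^{AG}$ at each frequency. With Eq.~(\ref{Lam}) this
yields
\begin{equation}
\chi\ \ge\ \chi^{AG},\qquad T_c\ \ge\ T_c^{AG}.
\label{main}
\end{equation}
The second inequality uses $\chi^{AG}>0$. This condition is not needed for a
single attractive channel, and it will be checked below for planes and chains.
No small parameter has entered the proof. In particular it does not matter
whether the eigenstates of $H$ are extended or localized.

The bound is attained when $\Delta$ is a multiple of the identity. The
solution of Eq.~(\ref{ladder}) is then $\tilde\Delta=\Delta\Omega/\omega$, and
both sides of Eq.~(\ref{var}) equal $\Delta^2\sum_r\pi\nu_r/\omega$, which is
Anderson's theorem. At the other extreme, for $d$-wave pairing with form factor
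$\phi_{\bf k}$ on a square lattice, $s=0$ by symmetry and
\begin{equation}
P\ \ge\ \frac1\cN\sum_{\bf k}
\frac{\phi_{\bf k}^2}{\varepsilon_{\bf k}^2+(\omega+\Gamma)^2}.
\end{equation}
At weak coupling, the exact $T_c$ of this $d$-wave superconductor therefore
lies on or above the AG curve.

We note that Eq.~(\ref{L}) also applies to a short range attractive
interaction, for which the free energy is minimized over position dependent
pair potentials. A uniform $\Delta$ is then a trial state, and the
condensation energy is at least the CPA one. Below $T_c^{AG}$ it is
proportional to the volume, in contrast with the rare region effect of
Ref.~\cite{DK}.

\section{IMPURITY EFFECT IN THE PLANE-CHAIN MODEL}

We now evaluate the bound for the Hamiltonian (\ref{H0}). Since this amounts
to solving the ladder equation, the expressions for $P^{AG}$ below also give
the Born or $T$-matrix result for ordinary point impurities, with $\Gamma_i$
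the self-consistent damping rates and the real parts of the self-energies
absorbed in $\varepsilon_i$.

We write $t$ for $|t_{\bf k}|$, and define
$p_{ij}=\cN^{-1}\sum_{\bf k}|\cG_{ij}({\bf k})|^2$. In particular
\begin{equation}
p_{12}=\frac1\cN\sum_{\bf k}\frac{t^2}{|D|^2},\qquad
D=(\varepsilon_1-i\Omega_1)(\varepsilon_2-i\Omega_2)-t^2 .
\end{equation}
We do not need $p_{11}$ and $p_{22}$, because they are fixed by the Ward
identities
\begin{equation}
\pi N_1=\Omega_1p_{11}+\Omega_2p_{12},\qquad
\pi N_2=\Omega_2p_{22}+\Omega_1p_{12}.
\label{ward}
\end{equation}
The solution of Eq.~(\ref{ladder}) is translation invariant, and gives
$P^{AG}=p\,(1-up)^{-1}$, with $u$ the diagonal matrix of entries
$u_i=\Gamma_i/\pi N_i$. Its off-diagonal element is $p_{12}/\det(1-up)$. From
Eq.~(\ref{ward}) we have $1-u_1p_{11}=(\omega+u_1\Omega_2p_{12})/\Omega_1$ and
the same relation with the indices exchanged, so that
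\begin{equation}
\det(1-up)=\frac{\omega}{\Omega_1\Omega_2}
\big[\omega+(u_1\Omega_2+u_2\Omega_1)\,p_{12}\big].
\end{equation}
The matrix $P^{AG}$ has the form (\ref{dec}) with the same $N_i$ as $P$, as
follows from the solution $\tilde\Delta=\Delta\Omega/\omega$ found above. The
inequality $P\ge P^{AG}$ is therefore an upper bound on $P_{12}$. With
$W=\Omega_1\Omega_2p_{12}/\pi$ it reads
\begin{equation}
P_{12}\ \le\ P_{12}^{AG}=\frac{\pi W}{\omega}
\Big[\omega+W\Big(\frac{\Gamma_1}{N_1\Omega_1}
+\frac{\Gamma_2}{N_2\Omega_2}\Big)\Big]^{-1}.
\label{P12}
\end{equation}
This result is exact for any dispersions, hybridization and scattering rates.

To go further we consider the situation of YBCO, where the Fermi surfaces of
the uncoupled bands are regular and cross at a finite angle. We call $E_F$ the
energy scale on which the band structure varies. Let
$\rho=\cN^{-1}\sum_{\bf k}\delta(\varepsilon_1)\delta(\varepsilon_2)$, which
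is of order $E_F^{-2}$, and let a bar denote the average over the crossing
lines with this weight. The sum $p_{12}$ is dominated by the vicinity of these
lines, where $\varepsilon_1$ and $\varepsilon_2$ can be taken as integration
variables. We have
\begin{equation}
|D|^2=(\varepsilon_2^2+\Omega_2^2)\big[(\varepsilon_1-a)^2+(\Omega_1+b)^2\big],
\qquad a+ib=\frac{t^2}{\varepsilon_2-i\Omega_2}.
\label{D2}
\end{equation}
Integrating over $\varepsilon_1$ leaves a Lorentzian in $\varepsilon_2$:
\begin{equation}
\int\frac{d\varepsilon_1}{|D|^2}=\frac{\pi}{\Omega_1(\varepsilon_2^2+\ell_2^2)},
\qquad \ell_2^2=\frac{\Omega_2}{\Omega_1}\,(\Omega_1\Omega_2+t^2).
\label{ell}
\end{equation}
We define $\ell_1$ by exchanging the indices. The second integration gives
$\pi^2/\Omega_1\ell_2$, and we find
\begin{equation}
W=\pi\rho\ \overline{t^2\Big(\frac{\Omega_1\Omega_2}
{\Omega_1\Omega_2+t^2}\Big)^{1/2}}.
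\label{W}
\end{equation}
For $\Gamma_1=\Gamma_2=\Gamma$ and $\omega,\Gamma\ll t$ this is
$W=N_t(\omega+\Gamma)$, where $N_t=\pi\rho\,\bar t$ is the effective density
of states of Ref.~\cite{CL2}. Eq.~(\ref{P12}) then reproduces the result of
Eqs.~(32)--(35) of that paper. In general, however, $W$ can never exceed
$N_{12}\gamma_*$, where
\begin{equation}
\gamma_*=\pi\rho\,\overline{t^2}\,\Big(\frac1{N_1}+\frac1{N_2}\Big)
\label{gstar}
\end{equation}
is of order $t^2/E_F$.

By the metallic regime we mean the limit where $\omega_D/E_F$ and
$\Gamma_i/E_F$ go to zero, with $N_ig_{ij}$ and $T/\omega_D$ fixed and
$\gamma_*/T$ bounded. The ratios $\Gamma_i/T$, $\Gamma_i/t$ and
$\Gamma_1/\Gamma_2$ are left arbitrary. We show in the Appendix that in this
limit Eq.~(\ref{W}) has a vanishing relative error, that the $N_i$ become the
densities of states of the clean uncoupled bands, and that we may replace
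$\Omega_i$ by $\Gamma_i$ in Eqs.~(\ref{P12}) and (\ref{W}). Then $P_{12}^{AG}$
takes the two-band form (\ref{2b}), with
\begin{equation}
\gamma=\frac{\pi\rho}{N_{12}}\ \overline{t^2\Big(\frac{\Gamma_1\Gamma_2}
{\Gamma_1\Gamma_2+t^2}\Big)^{1/2}}\ \le\ \gamma_* .
\label{gamma}
\end{equation}
This settles the general case left open in Ref.~\cite{CL2}. It also shows that
$\chi^{AG}$ tends to the positive definite matrix (\ref{chi2}), and that $T_0$
is the critical temperature of the clean system. For Lorentzian disorder we
can combine this with Eqs.~(\ref{T1}) and (\ref{main}). The exact critical
temperature in the metallic regime satisfies, at weak coupling,
\begin{equation}
T_0\ \ge\ T_c\ \ge\ T_2(\gamma)\ \ge\ T_2(\gamma_*)\ \ge\ T_1(\gamma_*).
\label{final}
\end{equation}
The last two members do not depend on the disorder.

Let us draw the consequences. First, the scattering rates enter only through
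their geometric mean $\Gamma=(\Gamma_1\Gamma_2)^{1/2}$. If the planes are
clean, $\gamma=0$ and chain disorder does not lower $T_c$ in this limit,
however large $\Gamma_2/T_c$ may be. The same is true for clean chains and
dirty planes.

Next, the linear law $\gamma=\Gamma N_t/N_{12}$ holds only for $\Gamma\ll t$.
If we take for simplicity a constant $t$, we have
$\gamma=\gamma_*\Gamma/(\Gamma^2+t^2)^{1/2}$. For $d<0$, where the linear law
always gives a critical concentration, $T_2(\gamma)$ now vanishes at
\begin{equation}
\Gamma_c=\frac{\gamma_c\,t}{(\gamma_*^2-\gamma_c^2)^{1/2}}
\end{equation}
if $\gamma_*>\gamma_c$, and it never vanishes if $\gamma_*<\gamma_c$. Whatever
the couplings and the ${\bf k}$ dependence of $t$, the condition
$\gamma_*<0.88\,T_0$ is sufficient to exclude a critical concentration in the
metallic regime.

For $d<0$ the state which survives still changes sign. Indeed a solution of
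the linearized gap equation satisfies
$\Delta\cdot g^{-1}\Delta=\Delta\cdot\chi\Delta>0$. Since $\det g<0$, this
means $g_{22}\Delta_1^2+g_{11}\Delta_2^2+2K\Delta_1\Delta_2<0$, and hence
$\Delta_1\Delta_2<0$. The saturation of $T_c$ found here is thus different
from the one known for $d>0$, where disorder makes the order parameter
isotropic.

The constant $\gamma_*$ cannot be improved. Let $G_i$ be the Green's functions
of the uncoupled disordered planes and chains, and $\hat t$ the hopping matrix
between them. To lowest order in $\hat t$ the plane-chain block of $G$ is
$-G_1\hat tG_2$. The two disorders are independent and
$\IM G_i=\omega G_iG_i^+$, so that
\begin{equation}
P_{12}=\frac{1}{\cN\omega^2}\Tr\big[\langle\IM G_1\rangle\,\hat t\,
\langle\IM G_2\rangle\,\hat t^+\big]+O(t^4).
\end{equation}
With Lloyd's result for $\langle G_i\rangle$ this is $\pi W/\omega^2$ at order
$t^2$. Eq.~(\ref{P12}) is therefore an equality at this order, where it gives
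$P_{12}=\pi N_{12}\gamma_*/\omega^2$ for $\Omega_i\ll E_F$.

One may finally ask whether the scale $t^2/E_F$ is peculiar to the Lorentzian
distribution. Take arbitrary real symmetric Hamiltonians for the planes and
for the chains, with site or bond disorder of any strength and any
correlations, and shift all the chain levels by an energy $\mu$. We prove in
the Appendix that, for each sample,
\begin{equation}
\int_{-\infty}^{\infty}d\mu\ \chi_{12}\ \le\ \frac{\pi^2t_m^2N_m}{4T},
\label{sum}
\end{equation}
where $t_m$ is the maximum of $|t_{\bf k}|$, and $N_m$ is the maximum over
Matsubara frequencies of the density of states $\Tr\IM G_1/\pi\cN$ of the
isolated disordered planes. In the two-band model
$\chi_{12}=\pi N_{12}\gamma/4T$ for small $\gamma$. Averaged over a range of
$\mu$ of width $E_F$, the exact pair-breaking term in Eq.~(\ref{dec}) is
therefore at most that given by this linear formula with the rate
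$\pi t_m^2N_m/N_{12}E_F$. Since $\chi_{12}\ge0$, it can exceed $n$ times this
value on at most a fraction $1/n$ of the range.

\section{DISCUSSION}

For Lorentzian site disorder the AG theory has turned out to be variational.
The diagrams it leaves out, including those responsible for localization, can
in sum only favor singlet pairing. Any ladder calculation for such a model is
consequently a guaranteed lower bound on the mean field $T_c$, whatever the
number of orbitals and the structure of the order parameter.

In the plane-chain model the saturation has a simple origin. To break a pair,
an electron must pass from a plane to a chain. At weak disorder it does so by
being scattered into the anticrossing region, where the eigenstates are mixed,
and the rate is proportional to $\Gamma$. When $\Gamma$ exceeds $t$ the hopping
itself becomes the slow step. Further disorder then spreads the region of the
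Brillouin zone where hopping takes place, and lowers the rate at each point in
the same proportion. One is left with the golden rule rate $\gamma_*$, which
plays the role of the tunnelling rate in McMillan's model of the proximity
effect \cite{McM}. Eq.~(\ref{gamma}) connects this limit with that of
Ref.~\cite{CL2}, and Eq.~(\ref{final}) shows that quantum interference cannot
make the pair breaking any stronger.

For an order of magnitude, Ref.~\cite{CL2} estimates the reduction factor
$N_t/N_{12}$ to lie between 0.1 and 0.3. For constant $t$ we have
$\gamma_*=tN_t/N_{12}$, and with $T_0=90$~K the condition $\gamma_*<0.88\,T_0$
becomes $t$ less than about 70 or 20~meV respectively. We do not attempt a fit
to irradiation or substitution data, nor do we claim that this model is the
correct description of YBCO. Its signatures would be a curve of $T_c$ against
the scattering rate which flattens for $\Gamma\sim t$, and a much weaker effect
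of defects confined to the chains. The same analysis applies to any pair of
weakly hybridized bands with crossing Fermi surfaces.

The limits of our results should be kept in mind. The inequality (\ref{main})
is proved for the distribution (\ref{lor}) only. For other impurities
Eq.~(\ref{gamma}) has the status of the ladder approximation, and the exact
statement (\ref{sum}) concerns an average over the band offset. Magnetic
impurities and spin-orbit coupling are not covered. Impurities which scatter
directly from plane to chain would add a pair-breaking term which does not
saturate. When $\Gamma_i$ reaches $E_F$, Eq.~(\ref{P12}) remains true but the
densities of states fall, and $T_0$ with them. Finally the pairing is treated
in mean field with fixed couplings, so phase fluctuations and the enhancement
of the Coulomb repulsion by disorder are left out. Both can lower the
transition temperature of a real sample.

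\section*{APPENDIX}

We first justify the limit leading to Eq.~(\ref{gamma}). Let $\Omega_m$ be the
larger of the $\Omega_i$. Since $\Omega_i\ge\pi T$ and $t^2$ is of order
$\gamma_*E_F$, Eq.~(\ref{ell}) gives
\begin{equation}
\frac{\ell_i^2}{E_F^2}\ \lesssim\ \frac{\Omega_m^2}{E_F^2}
+\frac{\gamma_*}{T}\,\frac{\Omega_m}{E_F}.
\label{small}
\end{equation}
In the metallic regime this goes to zero uniformly for $\omega<\omega_D$, and
so does $t/E_F$.

Choose an energy $E_0$, a fixed fraction of $E_F$, such that $\varepsilon_1$
and $\varepsilon_2$ are regular coordinates in the region
$|\varepsilon_1|,|\varepsilon_2|<E_0$. By Eq.~(\ref{ell}) and its symmetric
counterpart, the weight $1/|D|^2$ is concentrated at
$|\varepsilon_i|\lesssim\ell_i$. In this region we may therefore take the
Jacobian and $t$ at the crossing, and extend the integrals to infinity, with a
vanishing relative error. Where $|\varepsilon_2|>E_0$, Eq.~(\ref{D2}) shows
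that $1/|D|^2$ is at most $E_0^{-2}$ times a Lorentzian in $\varepsilon_1$
centered near zero. Its average over the zone is at most of order
$N_1/E_0^2\Omega_1$, which is smaller than the main term
$\pi^2\rho/\Omega_1\ell_2$ by a factor of order $\ell_2/E_F$. The region
$|\varepsilon_1|>E_0$ is treated in the same way. This proves Eq.~(\ref{W}).

Similarly $\pi N_1$ is the average over the zone of
$(\Omega_1+b)/[(\varepsilon_1-a)^2+(\Omega_1+b)^2]$. For $|\varepsilon_2|>t$
we have $|a+ib|<t$, and this is a narrow Lorentzian of weight $\pi$ near
$\varepsilon_1=0$. The remaining strip contributes of order $\rho t$ for
$|\varepsilon_1|<E_0$. For $|\varepsilon_1|>E_0$ we write the integrand as
$[\Omega_1(\varepsilon_2^2+\Omega_2^2)+t^2\Omega_2]/|D|^2$ and bound $1/|D|^2$
as above, which gives a contribution small compared with $N_1$. Hence $N_1$
tends to its clean uncoupled value, and so does $N_2$.

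The bracket in Eq.~(\ref{P12}) equals $\omega(1-\delta)+W/N_{12}$, with
$\delta=W/N_1\Omega_1+W/N_2\Omega_2$. Now
$W/\Omega_1=\pi\rho\,\overline{t^2/\ell_1}$ and $\ell_1\ell_2\ge t^2$, so that
$W/\Omega_1\le\pi\rho\,\overline{\ell_2}$, and likewise for $W/\Omega_2$. Thus
$\delta$ goes to zero by Eq.~(\ref{small}). Finally the function
$t^2z/(z^2+t^2)^{1/2}$ increases with $z$ with a slope at most $t$. Moreover
$(\Omega_1\Omega_2)^{1/2}$ exceeds $(\Gamma_1\Gamma_2)^{1/2}$ by at most
$\omega+[\omega(\Gamma_1+\Gamma_2)]^{1/2}$. With $\gamma$ given by
Eq.~(\ref{gamma}), the expression (\ref{W}) therefore satisfies
\begin{equation}
0\ \le\ \frac{W-N_{12}\gamma}{N_{12}\,\omega}\ \le\ \frac{N_t}{N_{12}}
\Big[1+\Big(\frac{\Gamma_1+\Gamma_2}{\pi T}\Big)^{1/2}\Big].
\end{equation}
Since $N_t/N_{12}$ is of order $(\gamma_*/E_F)^{1/2}$, the right hand side goes
to zero. Hence $\omega P_{12}^{AG}/\pi N_{12}-\gamma/(\omega+\gamma)$ goes to
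zero, uniformly in $\omega$ and in the $\Gamma_i$. The frequency sum has a
fixed number of terms, so $\chi^{AG}$ tends to the two-band susceptibility.

We now prove Eq.~(\ref{sum}), by an argument of the spectral averaging type
\cite{Kato}. Let $H_2$ be the Hamiltonian of the isolated chains. Eliminating
the planes, we find for the chain-plane block of $G$
\begin{equation}
G_{21}=-(A+\mu)^{-1}\,\hat t^+G_1,\qquad A=H_2-i\omega-\hat t^+G_1\hat t .
\end{equation}
Since $\IM G_1\ge0$, the anti-Hermitian part of $A$ satisfies
$\IM A\le-\omega$. Therefore $\|e^{-iA\tau}\|\le e^{-\omega\tau}$ for
$\tau\ge0$, and $(A+\mu)^{-1}=i\int_0^\infty d\tau\,e^{-i(A+\mu)\tau}$. We set
$\|X\|_2^2=\Tr X^+X$, so that $\cN P_{12}=\|G_{21}\|_2^2$. Parseval's identity
gives
\begin{equation}
\int d\mu\,\|G_{21}\|_2^2
=2\pi\int_0^\infty d\tau\,\|e^{-iA\tau}\hat t^+G_1\|_2^2
\le\frac{\pi t_m^2}{\omega}\,\|G_1\|_2^2
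=\frac{\pi t_m^2}{\omega^2}\Tr\IM G_1 .
\end{equation}
Thus $\int d\mu\,P_{12}\le\pi^2t_m^2N_m/\omega^2$. Summing over frequencies
with $2T\sum_\omega\omega^{-2}\le1/4T$ gives Eq.~(\ref{sum}).

\end{document}
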